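\documentclass[reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Eo}{\mathcal{E}_{0}}
\newcommand{\Ep}{\mathcal{E}_{p}}
\newcommand{\MA}[1]{(dd^{c}#1)^{n}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[The pluricomplex Moser--Trudinger inequality]{A short proof of the Moser--Trudinger inequality in complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Moser--Trudinger inequality of \AA hag and Czy\.z for plurisubharmonic functions with finite pluricomplex $p$-energy. It combines one envelope, one integration by parts and Jensen's inequality in an induction on the dimension. The same envelope determines the best constant for every $p>0$ and every bounded hyperconvex domain.
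\end{abstract}

\maketitle

\section{Introduction}

By the work of Trudinger~\cite{Tr} and Moser~\cite{Mo}, a function of finite Dirichlet energy that vanishes on the boundary of a bounded planar domain is exponentially integrable. This paper concerns the analogue in $\C^n$, in which the complex Monge--Amp\`ere operator replaces the Laplacian. We first fix the notation. The facts we use are listed in Section~\ref{sec_background}.

We write $\lambda_{2n}$ for Lebesgue measure and normalize $dd^c=\frac{i}{\pi}\partial\bar\partial$, so that $\MA{\log|z|}=\delta_0$. For a bounded open set $\Omega\subset\C^n$, let $\Eo(\Omega)$ be the class of bounded plurisubharmonic functions $u$ that tend to $0$ at $\partial\Omega$ and satisfy $\int_\Omega\MA{u}<\infty$. A bounded domain is \emph{hyperconvex} if it has a negative plurisubharmonic exhaustion function. On such a domain, Cegrell's class $\Ep(\Omega)$, $p>0$, consists of the limits of decreasing sequences in $\Eo(\Omega)$ along which the \emph{$p$-energy}
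\[
e_p(u)=\int_\Omega(-u)^p\MA{u}
\]
stays bounded~\cite{C98}. Our aim is to prove the following.

\medskip

\noindent\textbf{The pluricomplex Moser--Trudinger inequality.} \emph{Let $\Omega\subset\C^n$, $n\geq1$, be a bounded hyperconvex domain, and let $p>0$. There are constants $A$ and $B$ such that}
\begin{equation}\label{MT}
\log\int_\Omega e^{-u}\,d\lambda_{2n}\leq A+B\,e_p(u)^{\frac1p}\qquad\text{\emph{for all} } u\in\Ep(\Omega).
\end{equation}
\emph{For each $0<\epsilon<1$, one such pair is}
\begin{equation}\label{AB}
A=A_\epsilon:=n\log\frac{\pi\diam(\Omega)^2}{1-\epsilon},\qquad B=(2\epsilon n)^{-\frac np}.
\end{equation}
\emph{The infimum $B(p,n,\Omega)$ of all $B$ for which \eqref{MT} holds with some $A$ is}
\begin{equation}\label{best}
B(p,n,\Omega)=
\begin{cases}
B_-:=\left(\dfrac{p^p}{2^n(n+p)^{n+p}}\right)^{\frac1p} & \text{\emph{if} } p\leq1,\\[4mm]
B_+:=\left(\dfrac{p^{p-1}}{2^n(n+1)^{n+1}(n+p)^{p-1}}\right)^{\frac1p} & \text{\emph{if} } p\geq1.
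\end{cases}
\end{equation}

\medskip

This contains the main theorem of \AA hag and Czy\.z~\cite{AC}, with all its constants. Indeed, Bernoulli's inequality $1\leq(1-\epsilon)^n+n\epsilon$ gives
\[
e^{A_\epsilon}\leq\left(\pi^n+\beta(n)\frac{\epsilon n}{(n-\epsilon n)^n}\right)\diam(\Omega)^{2n}\quad\text{with }\beta(n)=(\pi n)^n,
\]
and the right-hand side is their value of $e^A$. They also state that $B(p,n,\Omega)\geq B_-$, and that $B(p,n,\Omega)\leq B_+$ when $\Omega$ is the unit ball. Their argument for the latter treats radially symmetric functions. Both estimates follow from \eqref{best}, because
\[
(B_+/B_-)^p=\frac{(n+p)^{n+1}}{p\,(n+1)^{n+1}}\geq1\qquad\text{for all }p>0
\]
by the inequality of arithmetic and geometric means. These two estimates are written in~\cite{AC} for $dd^c=2i\partial\bar\partial$. That convention multiplies $e_p$ by $(2\pi)^n$, so \eqref{AB} remains valid and $2^n$ becomes $(4\pi)^n$ in \eqref{best}.

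\medskip

For $p=1$, inequality \eqref{MT} is due to Cegrell~\cite{C19} and to Berman and Berndtsson~\cite{BB}; see also~\cite{GKY}. The proofs in \cite{C19} and \cite{AC} solve an auxiliary Monge--Amp\`ere equation and then quote the main difficulty from \AA hag, Cegrell, Ko\l odziej, Ph\d{a}m and Zeriahi~\cite{ACKPZ}. The quoted result, which sharpens a theorem of Demailly~\cite{D07}, bounds $\int e^{-u}$ when the Monge--Amp\`ere mass of $u$ is less than $(2n)^n$. Its proof uses a subextension theorem, a slicing theory for Cegrell's class $\mathcal F$, the inequalities of P\'olya and of Alexander--Taylor, and capacity and volume estimates for sublevel sets. Berman and Berndtsson instead alternate between a mass inequality and an energy inequality, and pass from the first to the second by the thermodynamical formalism. Wang, Wang and Zhou~\cite{WWZ} use gradient flows.

Section~\ref{sec_MT} proves \eqref{MT} and \eqref{AB}, including the mass inequality, with none of these tools. The new step is Lemma~\ref{envelope}: the largest nonpositive plurisubharmonic function below $u+t$ has mass at most
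\[
\frac{n^n}{(n+1)^{n+1}}\,\frac{e_1(u)}{t}.
\]
This takes a few lines to prove, and its constant is exactly the one the induction needs. The mass inequality then gives the energy inequality by a pointwise comparison. In Section~\ref{sec_best} the same envelope yields \eqref{best}, and Section~\ref{sec_sobolev} records the resulting Sobolev inequality.

The other ideas are borrowed. Estimating the energy of slices comes from~\cite{ACKPZ}, the alternating induction from~\cite{BB}, the use of Jensen's inequality from Brezis and Merle~\cite{BM}, and the choice of level in Theorem~\ref{main} from \cite{C19,AC}. Other envelopes have been used for related estimates: relative extremal functions in~\cite{ACKPZ}, and envelopes of concave functions of $u$ by Di Nezza, Guedj and Lu~\cite{DGL} and by Guedj and Lu~\cite{GL}.

For $p=1$ the value \eqref{best} is in~\cite{BB}, with a better dependence of $A$ on $\epsilon$ than ours. Deng, Wang, Wang and Zhou~\cite{DWWZ} recently proved that for $p=1$ the infimum is attained, by classifying the solutions of a mean field equation on the ball; they also credit a preprint of Chen and Ma. We do not recover these refinements.

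\section{Background}\label{sec_background}

Section~\ref{sec_MT} uses the following standard facts; see \cite{GZ} for a textbook account of the local theory.

\begin{itemize}
\item[(a)] If locally bounded plurisubharmonic functions $u_j$ decrease to a locally bounded $u$, then $\MA{u_j}\to\MA{u}$ weakly~\cite{BT}.

\item[(b)] If $f$ is bounded and continuous, and $v$ is its largest plurisubharmonic minorant, then $\MA{v}=0$ on the open set $\{v<f\}$. This is the balayage theorem of~\cite{BT}.

\item[(c)] On a hyperconvex domain, $\Eo$ is a convex cone in which one can integrate by parts \cite{CP,C98,C04}: if $u_0,\dots,u_n\in\Eo$ and $T=dd^cu_2\wedge\dots\wedge dd^cu_n$, then $\int(-u_0)\,dd^cu_1\wedge T=\int du_0\wedge d^cu_1\wedge T$. This number is finite and symmetric in $u_0,\dots,u_n$.

\item[(d)] On a hyperconvex domain, every $u\in\Ep$ is the decreasing limit of continuous functions $u_j\in\Eo$ with $e_p(u_j)\to e_p(u)$ \cite{C04,CKZ}. Thus it suffices to check \eqref{MT} for continuous $u\in\Eo$.
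\end{itemize}

By (c), the energy $e_1$ is convex. Indeed, let $v,w\in\Eo$ and $h=w-v$. The polynomial $s\mapsto e_1(v+sh)$ has derivative $-(n+1)\int h\MA{v}$ at $0$. On $[0,1]$ its second derivative is $n(n+1)\int dh\wedge d^ch\wedge(dd^c(v+sh))^{n-1}\geq0$. Hence
\begin{equation}\label{convex}
e_1(w)\geq e_1(v)+(n+1)\int_\Omega(v-w)\MA{v}.
\end{equation}
This holds on every bounded open set $\Omega$, by summing over the components: on a component that is not hyperconvex, $v$ and $w$ vanish by the maximum principle.

The remaining facts are needed only in Section~\ref{sec_best}.

\begin{itemize}
\item[(e)] Let $v\leq w$ be bounded plurisubharmonic functions. Then $\MA{v}\leq\MA{w}$ on the set $\{v=w\}$, by Demailly's inequality for $\max(v,w)$ \cite[Chapter~3]{GZ}. If both functions tend to $0$ at the boundary, then $\int\MA{w}\leq\int\MA{v}$, by the comparison principle~\cite{BT}.

\item[(f)] Let $g$ be the pluricomplex Green function of a hyperconvex domain, with pole $a$. Then $g\leq\log|z-a|+O(1)$. For $R>0$, the function $\max(g,-R)$ is continuous and belongs to $\Eo$, and its Monge--Amp\`ere measure is a probability measure on $\{g=-R\}$~\cite{D87}.
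\end{itemize}

\section{The pluricomplex Moser--Trudinger inequality}\label{sec_MT}

In this section $\Omega$ is any bounded open set, unless stated otherwise, and functions in $\Eo(\Omega)$ are extended by zero outside $\Omega$. The first lemma bounds a mass by an energy in the same dimension.

\begin{lemma}\label{envelope}
Let $u\in\Eo(\Omega)$ be continuous, let $t>0$, and let $v$ be the largest plurisubharmonic minorant of $\min(u+t,0)$ in $\Omega$. Then $v\in\Eo(\Omega)$, the measure $\MA{v}$ is carried by $\{v=u+t\}$, and
\[
t\int_\Omega\MA{v}\leq\frac{n^n}{(n+1)^{n+1}}\,e_1(u).
\]
\end{lemma}

\begin{proof}
We have $u\leq v\leq0$. By (b), $\MA{v}$ is carried by $\{v=\min(u+t,0)\}$. It does not charge $\{v=0\}$, which is open by the maximum principle. So it is carried by $\{v=u+t\}$, which lies in the compact set $\{u\leq-t\}$. In particular $v\in\Eo(\Omega)$. Now \eqref{convex} with $w=\frac{n}{n+1}u$ reads
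\[
\Big(\frac{n}{n+1}\Big)^{n+1}e_1(u)\geq\int_\Omega\big(-v+(n+1)v-nu\big)\MA{v}=nt\int_\Omega\MA{v}.\qedhere
\]
\end{proof}

Next we bound the energy of a slice by the Monge--Amp\`ere measure in one dimension more. Fix $d>0$ and a product $Q=D_1\times\dots\times D_n$ of nonempty open sets $D_j\subset\C$ of diameter at most $d$. For $\zeta\in D_n$ put $u_\zeta=u(\cdot,\zeta)$. We regard $\C^0$ as a point of unit measure, on which $e_1(u)=-u$.

\begin{lemma}\label{slice}
Let $\Omega\subset Q$, and let $u\in\Eo(\Omega)$ be the restriction of a function that is smooth near $\overline\Omega$. For every $\zeta\in D_n$, the function $u_\zeta$ is in the class $\Eo$ of the slice $\{z':(z',\zeta)\in\Omega\}\subset\C^{n-1}$, and
\[
e_1(u_\zeta)\leq\int_\Omega\log\frac{d}{|z_n-\zeta|}\,\MA{u}.
\]
\end{lemma}

\begin{proof}
The first assertion is clear from the smoothness. Put $\ell=\log(|z_n-\zeta|/d)$. Then $\ell\leq0$ on $\Omega$, and $dd^c\ell$ is the current of integration over $\{z_n=\zeta\}$. Let $\chi$ be smooth and concave, with $0\leq\chi'\leq1$ and $\chi=0$ near $0$. Then $\chi(u)$ has compact support in $\Omega$, and
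\[
dd^c\chi(u)=\chi'(u)\,dd^cu+\chi''(u)\,du\wedge d^cu\leq dd^cu.
\]
Therefore
\[
\int_{\Omega\cap\{z_n=\zeta\}}-\chi(u)\,(dd^cu)^{n-1}=\int_\Omega(-\ell)\,dd^c\chi(u)\wedge(dd^cu)^{n-1}\leq\int_\Omega(-\ell)\MA{u}.
\]
Finally, let $\chi(x)$ tend to $x$ uniformly on $(-\infty,0]$.
\end{proof}

The two lemmas combine into an induction.

\begin{theorem}\label{induction}
Let $n\geq1$, $\Omega\subset Q$, $u\in\Eo(\Omega)$ and $0<\epsilon<1$. Put $K=\pi d^2/(1-\epsilon)$.
\begin{itemize}
\item[$(\mathrm M_n)$] If $\displaystyle\int_\Omega\MA{u}\leq(2\epsilon n)^n$, then $\displaystyle\int_Qe^{-u}\,d\lambda_{2n}\leq K^n$.
\item[$(\mathrm E_n)$] If $u$ is continuous, then $\displaystyle\int_Qe^{-u}\,d\lambda_{2n}\leq K^n\exp\frac{e_1(u)}{(2\epsilon)^n(n+1)^{n+1}}$.
\end{itemize}
\end{theorem}

\begin{proof}
The statement $(\mathrm E_0)$ is the identity $e^{-u}=e^{-u}$. We show that $(\mathrm E_{n-1})\Rightarrow(\mathrm M_n)\Rightarrow(\mathrm E_n)$, each statement being understood for all $\epsilon$.

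\smallskip

\emph{$(\mathrm M_n)$ implies $(\mathrm E_n)$.} Take any $t>e_1(u)/\big((2\epsilon)^n(n+1)^{n+1}\big)$. The function $v$ of Lemma~\ref{envelope} has mass at most $(2\epsilon n)^n$, and $v\leq u+t$ on $Q$. Hence
\[
\int_Qe^{-u}\,d\lambda_{2n}\leq e^t\int_Qe^{-v}\,d\lambda_{2n}\leq e^tK^n.
\]

\emph{$(\mathrm E_{n-1})$ implies $(\mathrm M_n)$.} Suppose first that $u$ is as in Lemma~\ref{slice}. The image of $\MA{u}$ under $z\mapsto z_n$ is at most $(2\epsilon n)^n\nu$ for some probability measure $\nu$ on $D_n$. By Lemma~\ref{slice} and Jensen's inequality,
\[
\exp\frac{e_1(u_\zeta)}{(2\epsilon)^{n-1}n^n}\leq\exp\left(2\epsilon\int\log\frac{d}{|w-\zeta|}\,d\nu(w)\right)\leq\int\Big(\frac{d}{|w-\zeta|}\Big)^{2\epsilon}d\nu(w).
\]
For $w\in D_n$, the set $D_n$ lies in the disc $|\zeta-w|\leq d$, over which $(d/|w-\zeta|)^{2\epsilon}$ has integral $K$. Applying $(\mathrm E_{n-1})$ to $u_\zeta$ and integrating over $\zeta\in D_n$, we get $\int_Qe^{-u}\,d\lambda_{2n}\leq K^{n-1}\cdot K$.

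For general $u$, fix $\delta>0$ and $\epsilon<\epsilon'<1$. Let $L\subset\Omega$ be the compact closure of $\{u<-\delta\}$, and let $u_j\searrow u$ be the standard regularizations on a neighbourhood of $L$. The open set $\Omega_j=\{u_j<-\delta\}$ lies in $L$, so $u_j+\delta\in\Eo(\Omega_j)$ is as in Lemma~\ref{slice}. By (a),
\[
\limsup_{j\to\infty}\int_{\Omega_j}\MA{u_j}\leq\int_L\MA{u}<(2\epsilon'n)^n.
\]
So for large $j$ the smooth case applies to these functions, with $\epsilon'$ in place of $\epsilon$. Their extensions by zero decrease to $\min(u+\delta,0)$. Let $j\to\infty$, and then $\delta\to0$ and $\epsilon'\to\epsilon$.
\end{proof}

\begin{theorem}\label{main}
On every bounded hyperconvex domain $\Omega$, and for every $p>0$, inequality \eqref{MT} holds with the constants \eqref{AB}.
\end{theorem}

\begin{proof}
Let $D_j$ be the coordinate projections of $\Omega$ and let $d=\diam(\Omega)$, so that $K^n=e^{A_\epsilon}$. By (d) we may assume that $u\in\Eo(\Omega)$ is continuous. Take any $t>(2\epsilon n)^{-n/p}e_p(u)^{1/p}$ and put $\omega=\{u<-t\}$. Then $u+t\in\Eo(\omega)$ and
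\[
\int_\omega\MA{u}\leq t^{-p}e_p(u)\leq(2\epsilon n)^n.
\]
By $(\mathrm M_n)$ on $\omega$,
\[
\int_\Omega e^{-u}\,d\lambda_{2n}\leq e^t\int_Qe^{-\min(u+t,0)}\,d\lambda_{2n}\leq e^{t+A_\epsilon}.\qedhere
\]
\end{proof}

\begin{remark}
Equality holds in Lemma~\ref{envelope} for $u=\max(\log|z|,-1)$ on the unit ball and $t=1/(n+1)$, where $v=(1-t)u$. The simpler choice of $u+t$ on $\{u<-t\}$ gives the constant $1$ instead of $n^n/(n+1)^{n+1}$. That is enough for Theorem~\ref{main}, but inside the induction it would lose a factor in every dimension.
\end{remark}

\section{The value of the constant $B(p,n,\Omega)$}\label{sec_best}

From now on $\Omega$ is a bounded hyperconvex domain. By $(\mathrm E_n)$ and (d), every $v\in\Eo(\Omega)$ satisfies
\begin{equation}\label{p1}
\log\int_\Omega e^{-v}\,d\lambda_{2n}\leq A_\epsilon+b\,e_1(v),\qquad b=\frac{1}{(2\epsilon)^n(n+1)^{n+1}}.
\end{equation}
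We obtain the upper bound in \eqref{best} by applying \eqref{p1} to an envelope when $p>1$, and to a truncation when $p\leq1$. No symmetry is assumed.

\begin{theorem}\label{upper}
If $p>1$, then $B(p,n,\Omega)\leq B_+$. If $0<p\leq1$, then $B(p,n,\Omega)\leq B_-$.
\end{theorem}

\begin{proof}
By (d) it suffices to consider a continuous $u\in\Eo(\Omega)$. Fix a number $E>e_p(u)$. In both cases we let $E$ decrease to $e_p(u)$ at the end, and then use that $\epsilon<1$ is arbitrary.

\smallskip

\emph{The case $p>1$.} Let $v_t$ be the envelope of Lemma~\ref{envelope}. Put $N(t)=e_1(v_t)$ and $M(t)=\int_\Omega\MA{v_t}$. Since $v_s\leq u+s$, and $\MA{v_t}$ is carried by $\{v_t=u+t\}$, inequality \eqref{convex} gives
\[
N(s)\geq N(t)+(n+1)(t-s)M(t)\qquad\text{for all }s,t>0.
\]
Hence $N$ is convex and $N'=-(n+1)M$ almost everywhere. By (e) we have $\MA{v_t}\leq\MA{u}$. So $N\leq e_1(u)$ and, with $\gamma=(n+p)/(p-1)$,
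\[
N(t)=\int_\Omega(-u-t)\MA{v_t}\leq(\gamma-1)tM(t)+\int_\Omega(-u-\gamma t)_+\MA{u}.
\]
As $(p-1)(\gamma-1)=n+1$, this says that almost everywhere
\[
\big(t^{p-1}N(t)\big)'\leq(p-1)\,t^{p-2}\int_\Omega(-u-\gamma t)_+\MA{u}.
\]
The right-hand side has integral $\gamma^{1-p}e_p(u)/p$ over $(0,\infty)$, and $t^{p-1}N(t)\to0$ as $t\to0$. Thus $N(t)\leq(\gamma t)^{1-p}E/p$. Since $-u\leq t-v_t$, it follows from \eqref{p1} that
\[
\log\int_\Omega e^{-u}\,d\lambda_{2n}\leq A_\epsilon+t+\frac bp(\gamma t)^{1-p}E.
\]
Put $\tau=\epsilon^{-n/p}B_+E^{1/p}$ and $t=(p-1)\tau/p$. The last term is then $\tau/p$, so the right-hand side equals $A_\epsilon+\tau$.

\smallskip

\emph{The case $p\leq1$.} For $s>0$ let $w=\max(u,-s)$. The measures $\MA{w}$ and $\MA{u}$ agree on the open set $\{u>-s\}$, and they have the same total mass by Stokes' theorem. Therefore
\[
e_1(w)=\int_\Omega\min(-u,s)\MA{u}\leq s^{1-p}E.
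\]
Apply \eqref{p1} to $kw$, where $k=2\epsilon(n+1)(s^p/E)^{1/n}$. This gives
\[
\log\lambda_{2n}(\{u\leq-s\})\leq A_\epsilon-ks+bk^{n+1}s^{1-p}E=A_\epsilon-2\epsilon n\,s^{1+\frac pn}E^{-\frac1n}.
\]
The maximum of $s/\epsilon-2\epsilon n\,s^{1+p/n}E^{-1/n}$ over $s>0$ is $\tau=\epsilon^{-1-2n/p}B_-E^{1/p}$. Hence $\lambda_{2n}(\{u\leq-s\})\leq e^{A_\epsilon+\tau-s/\epsilon}$. Since $\lambda_{2n}(\Omega)\leq e^{A_\epsilon}$, we conclude that
\[
\int_\Omega e^{-u}\,d\lambda_{2n}=\lambda_{2n}(\Omega)+\int_0^\infty e^s\lambda_{2n}(\{u\leq-s\})\,ds\leq\frac{e^{A_\epsilon+\tau}}{1-\epsilon}.\qedhere
\]
\end{proof}

The next theorem completes the proof of \eqref{best}. Its first assertion, and the test functions used for it, are from \cite[Theorem~4.1]{AC}.

\begin{theorem}\label{lower}
For all $p>0$ we have $B(p,n,\Omega)\geq B_-$. If $p>1$, then $B(p,n,\Omega)\geq B_+$.
\end{theorem}

\begin{proof}
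Put $\sigma=2(n+p)$ and $G=\max(g,-R)$, with $g$ as in (f). Let $f$ be smooth, concave and increasing on $[0,R]$, with $f(0)=0$ and $f(R)=\sigma R$. Then $u=-f(-G)$ is plurisubharmonic. It equals $-\sigma R$ on a ball of radius $ce^{-R}$, with $c>0$ independent of $R$. So, as $R\to\infty$,
\begin{equation}\label{test}
\log\int_\Omega e^{-u}\,d\lambda_{2n}\geq(\sigma-2n)R-O(1)=2pR-O(1).
\end{equation}
For $f(x)=\sigma x$ we have $e_p(u)=\sigma^{n+p}R^p$. Hence $B(p,n,\Omega)^p\geq(2p)^p\sigma^{-n-p}=B_-^p$.

Now let $p>1$. For $0\leq x<R$, concavity gives $u+f(x)\geq f'(x)(G+x)$ on $\{G<-x\}$, and both sides tend to $0$ at the boundary of this set. By (e) and (f), the set has $\MA{u}$-measure at most $f'(x)^n$. Thus $u\in\Eo(\Omega)$ and
\[
e_p(u)\leq p\int_0^Rf(x)^{p-1}f'(x)^{n+1}\,dx.
\]
Take $f(x)=k((1+x)^\kappa-1)$, where $\kappa=(n+1)/(n+p)$ and $k\sim\sigma R^{1-\kappa}$ is determined by $f(R)=\sigma R$. The integrand is at most $\kappa^{n+1}k^{n+p}$, so
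\[
e_p(u)\leq(1+o(1))\,p\,\kappa^{n+1}\sigma^{n+p}R^p.
\]
With \eqref{test} this gives $B(p,n,\Omega)^p\geq(2p)^p/(p\,\kappa^{n+1}\sigma^{n+p})=B_+^p$.
\end{proof}

\section{The pluricomplex Sobolev inequality}\label{sec_sobolev}

For completeness we recall from \cite[Section~5]{AC} how \eqref{MT} controls the $L^q$-norms.

\begin{corollary}
Let $A$ and $B$ be constants for which \eqref{MT} holds. For $u\in\Ep(\Omega)$ and $q>0$,
\[
\|u\|_{L^q}\leq e^{\frac Aq}\,\Gamma\Big(\frac{nq}{n+p}+1\Big)^{\frac1q}S,\qquad\text{where}\quad S=(n+p)\left(\frac{B^pe_p(u)}{n^np^p}\right)^{\frac1{n+p}}.
\]
\end{corollary}

\begin{proof}
Apply \eqref{MT} to $ku$ and use Chebyshev's inequality. For $s>0$ this gives
\[
\log\lambda_{2n}(\{u\leq-s\})\leq A+\inf_{k>0}\Big(Bk^{1+\frac np}e_p(u)^{\frac1p}-ks\Big)=A-(s/S)^{1+\frac pn}.
\]
Exponentiate, and integrate against $qs^{q-1}\,ds$ over $(0,\infty)$.
\end{proof}

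\end{document}
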